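\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Virtual retraction in pro-$p$ limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated closed subgroup of a pro-$p$ limit group is a retract of an open subgroup, answering a question of Kochloukova and Zalesskii. The proof applies to a larger class of pro-$p$ groups, built by iterated splittings over procyclic subgroups, which also covers the Demushkin groups of rank greater than $2$. The main tool is a theorem that produces homomorphisms on open subgroups with prescribed values on a malnormal family of procyclic subgroups.
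\end{abstract}

\maketitle

\section{Introduction}

A group has the \emph{virtual retraction property} if each of its finitely generated subgroups is a retract of a subgroup of finite index. Free groups have this property by M.~Hall \cite{Hall}, and surface groups by Scott \cite{Scott}. Wilton \cite{Wil} proved it for all limit groups.

For pro-$p$ groups one asks that closed, topologically finitely generated subgroups be continuous retracts of open subgroups. The free case is due to Lubotzky \cite{Lub} and Ribes \cite{R91}. Shusterman and Zalesskii \cite{ShZ} settled the case of Demushkin groups of rank greater than $2$, and showed that the property passes to free pro-$p$ products.

The pro-$p$ limit groups were introduced by Kochloukova and Zalesskii in \cite{KZ}. Starting from a free pro-$p$ group $G_0$ of finite rank, form successively
\[
G_n = G_{n-1} \amalg_C A,
\]
where $C$ is a self-centralizing procyclic subgroup of $G_{n-1}$ and a direct factor of $A \cong \Z_p^k$. The class $\mathcal L$ of \emph{pro-$p$ limit groups} consists of the finitely generated subgroups of all such $G_n$. Question 9.2 of \cite{KZ} asks for the analogue of Wilton's theorem in $\mathcal L$, and the problem is recorded as open in \cite{Ko}. The results of \cite{ShZ} answer it for the Demushkin groups in $\mathcal L$ (see \cite{SoZ} for these) and their free products, and retractions onto procyclic subgroups are studied in \cite{LZ}. We answer the question in full.

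\begin{thm}\label{Limit}
Let $G$ be a pro-$p$ limit group, and let $K$ be a finitely generated closed subgroup of $G$. Then $K$ is a continuous retract of an open subgroup of $G$.
\end{thm}

We work in a larger class. Subgroups $C_1,\dots,C_m$ of $G$ form a \emph{malnormal family} if $C_i \cap gC_jg^{-1} \neq 1$ implies $i=j$ and $g \in C_i$. The trivial group is the \emph{tower} of height $0$. A tower of height $n+1$ is the fundamental pro-$p$ group of a finite connected graph of pro-$p$ groups that is proper (the vertex groups embed) and satisfies the following conditions.
\begin{itemize}
\item Every vertex is labelled \emph{rigid} or \emph{abelian}, and every edge joins vertices with different labels.
\item Rigid vertex groups are towers of height $n$. Abelian vertex groups are isomorphic to $\Z_p^k$ with $k \neq 1$.
\item Edge groups are procyclic, and the nontrivial edge groups at each rigid vertex form a malnormal family.
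\end{itemize}

\begin{thm}\label{Tower}
Let $G$ be a tower, and let $K$ be a finitely generated subgroup.
\begin{enumerate}
\item[(a)] $K$ is a retract of an open subgroup of $G$.
\item[(b)] If $C \cong \Z_p$ is malnormal in $G$ and $K \cap C = 1$, then $\langle K, C' \rangle = K \amalg C'$ for some open subgroup $C'$ of $C$.
\end{enumerate}
\end{thm}

Part (b) is needed for the induction, where it plays the role of tameness in \cite{Wil}. The virtual retraction property passes to subgroups, so part (a) applies to every group that embeds in a tower. This gives Theorem \ref{Limit}, and also the following generalization of \cite[Theorem 1.1]{ShZ}.

\begin{cor}\label{Pinched}
Let $F_1,F_2$ be free pro-$p$ groups of finite rank, let $1 \neq u \in F_1$, and suppose that $v \in F_2$ is not a $p$-th power. Then $F_1 \amalg_{u=v} F_2$ has the virtual retraction property. Every Demushkin group of rank greater than $2$ has this form.
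\end{cor}

As in \cite{ShZ}, we deduce a statement of Karrass--Solitar type.

\begin{cor}\label{KS}
A finitely generated subgroup of infinite index in a pro-$p$ limit group $G$ intersects some nontrivial normal subgroup of $G$ trivially.
\end{cor}

Wilton completes a partial covering to a finite covering by gluing in extra pieces, a procedure that need not produce a $p$-group of monodromy. The argument of \cite{ShZ} uses normal forms for Demushkin relations. In place of these we use the following theorem, which is in the spirit of Wise's omnipotence of free groups \cite{Wise}.

\begin{thm}\label{Prescribe}
Let $G$ be a tower, and let $C_1,\dots,C_m$ be a malnormal family of subgroups isomorphic to $\Z_p$. Let $L$ be a finitely generated pro-$p$ group, and let $f_i \colon C_i \to [L,L]$ be homomorphisms. Then there exist an open normal subgroup $W$ of $G$ and a homomorphism $\phi \colon W \to L$ such that $\phi(gxg^{-1})$ is conjugate to $f_i(x)$ for all $i$, all $x \in W \cap C_i$, and all $g \in G$.
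\end{thm}

We say that $\phi$ \emph{realizes} the $f_i$. One cannot replace $[L,L]$ by $L$, as the transfer shows for $C_1 = \langle [x,y] \rangle$ in a free group and $L = \Z_p$. For free $G$, we find open subgroups on which certain cup products have large rank, and then construct $\phi$ by successive approximation, a method going back to the classification of Demushkin groups (see \cite{Lab, Son}). To prove Theorem \ref{Tower}, we define a retraction on the vertex groups near $K$, enlarge its target so that $K$ lies in the commutator subgroup, and extend it over the other vertex groups by Theorem \ref{Prescribe}. The questions of \cite{KZ} on residual freeness and on Howson's property in $\mathcal L$ are not settled here.

\section{Preliminaries}

\subsection{Generalities}

All groups are pro-$p$, subgroups are closed, and homomorphisms are continuous. Unless indicated otherwise, (co)homology has coefficients in $\F_p$. Given $K \leq G$, a statement holds for \emph{small} $U$ if it holds for all open $U \supseteq K$ inside some fixed open subgroup containing $K$. By compactness, small subgroups avoid any given closed set disjoint from $K$.

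We use the following facts from \cite{RZ} without comment. Finitely generated groups are Hopfian, free factors are malnormal, and the Kurosh theorem holds for open subgroups of free products. In a free group, finitely generated subgroups are free factors of open subgroups, and the normalizer of a nontrivial procyclic subgroup is procyclic. A proper retract of a finitely generated group $H$ needs fewer than $d(H)$ generators.

\begin{lem}\label{Wreath}
Every finitely generated group $L$ embeds in a finitely generated group $L^+$ so that $L \leq [L^+,L^+]$ and $L$ is a retract of an open subgroup of $L^+$.
\end{lem}

\begin{proof}
Let $q$ be a power of $p$ that kills the torsion of $L^{\mathrm{ab}}$. Multiplication by $-q$ on $L^{\mathrm{ab}}$ is a finite sum of maps that factor through $\Z_p$, and each of these lifts to an endomorphism of $L$. Adjoining $q$ copies of the identity and some trivial maps, we get endomorphisms $h_1 = \mathrm{id}, h_2,\dots,h_N$ of $L$, with $N$ a power of $p$, whose sum on $L^{\mathrm{ab}}$ is zero. Embed $L$ in $L^+ = L^N \rtimes \Z/N\Z$ by $(h_1,\dots,h_N)$. The group $[L^+,L^+]$ is the kernel of the sum map $L^N \to L^{\mathrm{ab}}$, and the first projection retracts $L^N$ onto $L$.
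\end{proof}

\subsection{Pro-$p$ trees}

Our pro-$p$ trees are second countable and have a closed set of edges. Let $H$ act on such a tree $T$. An element or subgroup is \emph{elliptic} if it fixes a vertex, and \emph{hyperbolic} otherwise. Write $\tilde H$ for the subgroup generated by the elliptic elements. We need the following facts, for which \cite{RZ00, R17} are general references.

\begin{enumerate}
\item[(T1)] Finite groups are elliptic. The fixed set of an elliptic subgroup is a subtree, which meets every subtree invariant under that subgroup. A hyperbolic element $c$ generates a copy of $\Z_p$ acting freely. There is a smallest $c$-invariant subtree, its \emph{axis}, and it is shared by all nontrivial powers of $c$ \cite[Section 3]{RZ00}.

\item[(T2)] Collapsing each component of a closed subgraph of $T$ yields a pro-$p$ tree. So does dividing by a normal subgroup generated by elliptic elements. The group $H/\tilde H \cong \pi_1(H \bs T)$ is free, with Frattini quotient $H_1(H \bs T)$. For $K \leq H$, the group $K/\tilde K$ is the inverse limit of the $U/\tilde U$ over the open $U \supseteq K$.

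\item[(T3)] If $H \bs T$ is finite, then $H$ is the fundamental group of the quotient graph of groups \cite[Theorem 6.6.1]{R17}.

\item[(T4)] If $H$ is finitely generated and its edge stabilizers are trivial, then $H$ is the free product of finitely many vertex stabilizers, one from each orbit with nontrivial stabilizers, and a free group mapping isomorphically onto $H/\tilde H$ \cite[Theorem 9.6.1]{R17}.

\item[(T5)] If $H$ is finitely generated and its edge stabilizers are procyclic, then its vertex stabilizers are finitely generated, and there are finitely many vertices such that every elliptic subgroup fixes a translate of one of them \cite[Proposition 3.3]{SnZ}.
\end{enumerate}

The next lemma adapts the treatment of free products in \cite[Section 4]{ShZ}.

\begin{lem}\label{Decomp}
Let $U$ act on a tree $S$, and let $K \leq U$ be finitely generated with trivial edge stabilizers. Let $x_1,\dots,x_s$ be vertices in distinct $K$-orbits, representing at least all orbits with nontrivial stabilizers. Then $K = \coprod_i K_{x_i} \amalg F$ with $F$ free. Let $H \supseteq K$ be a finitely generated subgroup of a small subgroup of $U$, and let $\bar H$ be its quotient by the subgroup generated by its edge stabilizers. Then, for some $H'$,
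\[
\bar H = \coprod_i \bar H_{x_i} \amalg F \amalg H',
\]
where $\bar H_{x_i}$ is the image of $H_{x_i}$. If $H \bs S$ is finite, then $\bar H_{x_i}$ is the quotient of $H_{x_i}$ by the subgroup generated by the stabilizers of the edges at $x_i$.
\end{lem}

\begin{proof}
In a decomposition given by (T4), we may conjugate each factor separately, and replace the free factor by any lift of $H/\tilde H$. Indeed, such a change defines an endomorphism that is onto modulo the Frattini subgroup, and hence is an automorphism. This gives the decomposition of $K$. By (T2) and the choice of $H$, the $x_i$ lie in distinct $H$-orbits, and a basis of $F$ maps to part of a basis of $H/\tilde H$. Now apply (T2), (T4) and the same remark to $\bar H$. The last assertion follows from (T3).
\end{proof}

\begin{lem}\label{PingPong}
Let $E$ act on a tree with trivial edge stabilizers, and let $K$ be a finitely generated torsion-free retract of $E$. If $c \in E$ is hyperbolic and $K \cap \langle c \rangle = 1$, then $\langle K, c^{p^n} \rangle = K \amalg \langle c^{p^n} \rangle$ for some $n$.
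\end{lem}

\begin{proof}
Put $H_n = \langle K, c^{p^n} \rangle$. Since $K$ is a proper retract, $d(H_n) = d(K)+1$. For large $n$, apply Lemma \ref{Decomp} to $H_n$. Each $K_{x_i}$ is a retract of $(H_n)_{x_i}$, so counting generators leaves two possibilities:
\begin{enumerate}
\item[(i)] $H_n = K \amalg H'$ with $H'$ nontrivial and procyclic;
\item[(ii)] $H_n = \coprod_i (H_n)_{x_i} \amalg F$, and $(H_n)_{x_i} \neq K_{x_i}$ for exactly one $i$.
\end{enumerate}

Suppose that (ii) holds for both $n$ and $n+1$. Write $H_n = A \amalg K^-$, where $A$ is the enlarged factor and $K^- \leq K$ is the product of the others. Let $H^*$ be a maximal subgroup of $H_n$ containing $K$, put $A^* = A \cap H^*$, and write $c^{p^n} = hg$ with $h \in H^*$ and $g \in A \setminus A^*$. Then
\[
H^* = A^* \amalg K^- \amalg gK^-g^{-1} \amalg \dots \amalg g^{p-1}K^-g^{1-p}.
\]
Let $\pi$ be the projection onto $A^* \amalg K^-$. By (ii) for $n+1$, the element $c' = c^{p^{n+1}}$ lies in $A^* \amalg K^-$. As it commutes with $hg$, it also lies in $h(A^* \amalg gK^-g^{-1})h^{-1}$. Hence $c' = \pi(c') \in \pi(h)A^*\pi(h)^{-1}$ is elliptic, a contradiction.

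Thus (i) holds for infinitely many $n$. If $H'$ is finite for some $n$, then all sufficiently late $H_{n'}$ lie in the kernel of $H_n \to H'$, which is a free product of conjugates of $K$ and so is torsion-free. Therefore $H_n \cong K \amalg \Z_p$ for some $n$, and the Hopfian property finishes the proof.
\end{proof}

\begin{lem}\label{Centralizer}
Let $U$ act on a tree $S$, and let $c \in U$ be hyperbolic, with $U_e \cap U_{ce} = 1$ for every edge $e$. Let $\Omega \subseteq U$ be a closed set, no element of which commutes with $c$. Then there is an open $W \lhd U$ with the following property. If $N \leq W$ is normal in $U$ and generated by elliptic elements, then the image $\bar c \in U/N$ is hyperbolic on $N \bs S$, and no element of $\bar\Omega$ commutes with a nontrivial power of $\bar c$.
\end{lem}

\begin{proof}
By compactness, choose $W$ so that $c$ fixes no vertex of $W \bs S$, and no commutator $[w,c]$ with $w \in \Omega$ fixes two edges of the form $We, Wce$. Then $\bar c$ is hyperbolic. The centralizer $P$ of a nontrivial power $h$ of $\bar c$ preserves the axis of $h$. Let $P_0$ be the kernel of this action. The fixed subtree of an elliptic element of $P$ is $h$-invariant, so it contains the axis. Hence $P/P_0$ acts freely on the axis. It is thus a free group with nontrivial center, and so is procyclic. If $\bar w \in P$ with $w \in \Omega$, then $[\bar w,\bar c] \in P_0$ fixes the axis pointwise, contrary to the choice of $W$.
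\end{proof}

\subsection{Towers}

By induction, towers are finitely generated and torsion-free, and an open subgroup of a tower is a tower of the same height. Let $G$ be a tower of positive height, and let $T$ be the standard tree of its defining graph of groups. Distinct edges at a rigid vertex of $T$ have trivially intersecting stabilizers.

\begin{lem}\label{Acyl}
\begin{enumerate}
\item[(a)] The fixed subtree of a nontrivial elliptic element is a single vertex, or lies in the star of the unique abelian vertex that it contains.
\item[(b)] If $c$ is hyperbolic, then $G_e \cap G_{ce} = 1$ for every edge $e$.
\item[(c)] An elliptic malnormal subgroup $C \cong \Z_p$ fixes a unique vertex. This vertex is rigid, and $C$ meets every edge stabilizer trivially.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the fixed subtree $Y$ has an edge. As $Y$ is connected and $E(Y)$ is compact, every vertex of $Y$ lies on an edge of $Y$, and every rigid vertex lies on exactly one. Sending each edge and its endpoints to its abelian endpoint therefore defines a continuous map on $Y$, which is constant by connectedness. This proves (a). Part (b) follows since $e$ and $ce$ have different abelian endpoints. For (c), if $C \cap G_a \neq 1$ for an abelian vertex $a$, then $G_a \leq C$ by malnormality, whereas $G_a$ is not procyclic.
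\end{proof}

For a closed subgraph $Y$, let $Y^{[1]}$ be obtained by adding all edges that meet $Y$, with their endpoints, and put $Y^{[j+1]} = (Y^{[j]})^{[1]}$. A finitely generated subgroup of $G$ need not preserve a subtree with finite quotient. The following substitute is a variant of the description of acylindrical actions in \cite{CZ}.

\begin{lem}\label{Core}
Let $K \leq G$ be finitely generated, and let $y$ be a vertex of $T$. There exist a $K$-invariant subgraph $Z \ni y$ with $K \bs Z$ finite, and an open $U_0 \supseteq K$, with the following property. Let $S$ be obtained from $T$ by collapsing the components of $B = U_0Z^{[4]}$. Let $Z_1,\dots,Z_s$ represent the $K$-orbits of components of $Z$, and let $x_i$ be the image of $Z_i$ in $S$. Then the $x_i$ lie in distinct $K$-orbits, $K_{x_i}$ is the stabilizer of $Z_i$ in $K$, and $K$ acts freely on $S$ outside the orbits of the $x_i$.
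\end{lem}

\begin{proof}
Bars denote images in $X = K \bs T$. By (T5), there is a finite set of vertices of $X$, containing $\bar y$, such that every elliptic subgroup of $K$ fixes a vertex above this set. By (T2), the space $H_1(X,\bar Z)$ is finite for every finite subgraph $\bar Z$. Choose $\bar Z$ containing our set with $H_1(X,\bar Z)$ as small as possible, and let $Z$ be its preimage. We view $H_1(X,\bar Z)$ as the space of relative cycles in $\F_p[[E(X)]]/\F_p[E(\bar Z)]$.

Put $Y = \bar Z^{[4]}$. We claim that $H_1(Y,\bar Z) = 0$. No nonzero relative cycle in $Y$ has finite support. Otherwise, we could add its support to $\bar Z$, along with paths joining the support to $\bar Z$, and $H_1(X,\bar Z)$ would be replaced by a proper quotient. So all paths of length at most $4$ from $\bar Z$ to a vertex $v$ of $Y$ define the same relative chain $\sigma(v)$. Such paths form a compact space, so $\sigma$ is continuous. For an edge $e$ of $Y$, the chain $\sigma(\partial e) - e$ is a relative cycle with finite support, and so vanishes. Hence $\partial$ is injective on relative chains, as claimed.

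The subgraphs $\bar B$ decrease to $Y$ as $U_0$ decreases to $K$. Since $H_1(X,\bar Z)$ is finite, we can choose $U_0$ with $H_1(\bar B,\bar Z) = 0$.

By Lemma \ref{Acyl}(a), every vertex or edge with nontrivial stabilizer in $K$ lies in $Z^{[2]}$, so $K$ acts freely outside $B$. Let $B_1$ be a component of $B$, and let $H$ be its stabilizer in $K$, so that $\bar B_1 = H \bs B_1$. Every nontrivial elliptic subgroup of $H$ that fixes a vertex of $B_1$ fixes one in $Z \cap B_1$. As $H_1(\bar B_1, \bar B_1 \cap \bar Z) = 0$, the graph $\bar B_1 \cap \bar Z$ is empty or connected, and it carries $H_1(\bar B_1)$. If it is empty, then $H = 1$ by (T2). Otherwise $Z \cap B_1$ is the $H$-orbit of a single component of $Z$. The stabilizer of this component contains a conjugate of every vertex stabilizer of $H$ on $B_1$, and it maps onto $H_1(\bar B_1)$. By (T2) it generates $H$ modulo $\Phi(H)$, so it equals $H$.
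\end{proof}

\section{Homomorphisms with prescribed values}

\subsection{Cup products}

Let $F$ be a free group of finite rank. Let $d_1,\dots,d_m$ be elements, each belonging to some basis of $F$, that are pairwise linearly independent in $F^{\mathrm{ab}}$. For an open subgroup $R$, let $\partial R$ be the disjoint union of the sets $R \bs F/\langle d_j \rangle$. For $e = Rg\langle d_j \rangle$, with a chosen representative $g$, let $d_e$ be the first of the powers $gd_j^{p^n}g^{-1}$ that lies in $R$.

Let $Q(R)$ be the cokernel of the evaluation map $H^1(R) \to \F_p^{\partial R}$. Let $A(R) \leq H^1(R)$ consist of the reductions of the homomorphisms $R \to \Z_p$ that vanish on every $d_e$. Its codimension is at most $|\partial R|$. Since $R$ is free, for $a,b \in H^1(R)$ there is a continuous function $u \colon R \to \F_p$, unique up to adding a homomorphism, with
\begin{equation}\label{Heis}
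u(gh) = u(g) + u(h) + a(g)b(h).
\end{equation}
For $a,b \in A(R)$, let $\omega(a,b) \in Q(R)$ be the class of $(u(d_e))_e$. The map $\omega$ is bilinear. It is alternating, because for $a=b$ we may lift $b$ to $\Z_p$ and take $u = \binom{b}{2}$.

\begin{prop}\label{Rank}
There is an integer $M$ such that, for every $N$, some open $R \lhd F$ has $|\partial R| \leq M$ and the following property: for each nonzero $z \in Q(R)^*$, the form $z \circ \omega$ has rank at least $N$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the module of continuous $\F_p$-valued functions on $\bigsqcup_j F/\langle d_j \rangle$, and let $\mathcal B$ be its quotient by the constants. Shapiro's lemma gives $H^1(R,\mathcal A) = \F_p^{\partial R}$, so $H^1(R,\mathcal B) = Q(R)$. The group $H^0(R,\mathcal B)$ is finite, and the connecting map $\delta$ sends it onto the classes in $H^1(R)$ that vanish on all $d_e$. For $z = (z_e) \in Q(R)^*$, let $\rk z$ be the rank of the pairing
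\[
H^0(R,\mathcal B) \times H^1(R) \to \F_p, \qquad (\alpha,b) \mapsto z(\alpha \cup b).
\]
Represent $\alpha$ by a function, and take $u$ as in \eqref{Heis} with $a = \delta\alpha$. The cocycle $g \mapsto b(g)\alpha + u(g)$ lifts $\alpha \cup b$ to $\mathcal A$. Hence $\alpha \cup b = \omega(a,b)$ whenever $a,b \in A(R)$, so
\begin{equation}\label{Loss}
\operatorname{rank}(z \circ \omega) \geq \rk z - 2|\partial R|.
\end{equation}
The same cocycle shows that, for the indicator function $1_e$ of the orbit $e$,
\begin{equation}\label{Indicator}
z(1_e \cup b) = z_e \, b(d_e).
\end{equation}

For an open $R' \leq R$, the \emph{transfer} of $z$ is $z' = z \circ \cores \in Q(R')^*$. Its coordinate at an element of $\partial R'$ above $e$ is $z_e$. Corestriction $H^1(R') \to H^1(R)$ is onto because $R$ is free, and $z'(\res \alpha \cup b') = z(\alpha \cup \cores b')$. Thus $\rk z' \geq \rk z$. We claim that
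\begin{equation}\label{Growth}
\rk z' \geq [R:R'] \quad \text{if $R' \lhd R$, $R/R'$ is cyclic, and } \rk z > \dim Q(R).
\end{equation}
Put $\Gamma = R/R'$. The cokernel of corestriction on $H^0(-,\mathcal B)$ is $\hat H^0(\Gamma,\mathcal B^{R'})$. Since $\Gamma$ is cyclic and $\mathcal B^{R'}$ is finite, this cokernel has the same order as $H^1(\Gamma,\mathcal B^{R'})$, which embeds in $Q(R)$ by inflation. So there are $\alpha',b'$ with
\[
0 \neq z(\cores \alpha' \cup \cores b') = \sum_{\sigma \in \Gamma} z'(\sigma\alpha' \cup b').
\]
As $z'$ is $\Gamma$-invariant, the matrix $\big(z'(\sigma\alpha' \cup \tau b')\big)_{\sigma,\tau}$ represents multiplication by an element of $\F_p[\Gamma]$ with nonzero augmentation. Such an element is a unit, and \eqref{Growth} follows.

Let $0 \neq z \in Q(F)^*$, and choose $j$ with $z_j \neq 0$. By pairwise independence, there is an epimorphism $\chi_j \colon F \to \Z_p$ that vanishes on $d_j$ and on no other $d_i$. In $R = \chi_j^{-1}(p^n\Z_p)$ there are $p^n$ elements $d_e$ coming from $d_j$, and they are part of a basis by the Kurosh theorem. The number of the other $d_e$ is bounded independently of $n$, and hence so is $\dim Q(R)$. By \eqref{Indicator}, the transfer of $z$ has rank at least $p^n$. Fix $n$ with $p^n > \dim Q(R)$, and call the resulting subgroup $R_z$.

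Now choose $\chi \colon F \to \Z_p$ vanishing on no $d_j$, and put
\[
R(n) = \chi^{-1}(p^n\Z_p) \cap \bigcap_{0 \neq z \in Q(F)^*} R_z.
\]
The numbers $|\partial R(n)|$ are bounded by some $M$. Applying \eqref{Growth} to $R_z \cap \chi^{-1}(p^n\Z_p) \leq R_z$, we see that the rank of the transfer of $z$ to $R(n)$ tends to infinity with $n$, for each of the finitely many $z \neq 0$.

Finally, let $0 \neq z' \in Q(R(n))^*$. The $F$-module generated by $z'$ contains a nonzero invariant element, which is a linear combination of at most $M$ translates of $z'$. Invariant elements are transfers from $F$, since corestriction identifies the coinvariants of $H^1(R(n),\mathcal B)$ with $H^1(F,\mathcal B)$ \cite[Proposition 3.3.11]{NSW}. Rank is subadditive and invariant under translation, so $\rk z' \to \infty$ uniformly in $z'$. We conclude by \eqref{Loss}.
\end{proof}

\subsection{Successive approximation}

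\begin{prop}\label{Newton}
For every finitely generated group $L$, there is an open $R \lhd F$ such that, for any elements $k_e \in [L,L]$ indexed by $e \in \partial R$, some homomorphism $\phi \colon R \to L$ satisfies $\phi(d_e) = k_e$ for all $e$.
\end{prop}

\begin{proof}
Let $\ell_1,\dots,\ell_r$ be a minimal generating set of $L$. Apply Proposition \ref{Rank} with $N > 4rM^2 + M$, and let $q_1,\dots,q_s$ be a basis of $Q = Q(R)$, so $s \leq M$.

If $A' \leq A(R)$ has codimension at most $2rM^2$, then $z \circ \omega$ has rank $\rho_z > M$ on $A'$ for every $z \neq 0$. For $q \in Q$, the proportion of pairs $(b,a)$ in $A' \times A'$ with $\omega(b,a) = q$ is therefore
\[
p^{-s}\Big(1 + \sum_{z \neq 0} \zeta^{-z(q)} p^{-\rho_z}\Big) > 0,
\]
where $\zeta$ is a primitive complex $p$-th root of unity. So we can choose successively pairs $(b_{ik},a_{ik})$ in $A(R)$, for $i \leq r$ and $k \leq s$, such that $\omega(b_{ik},a_{ik}) = q_k$ and each pair is $\omega$-orthogonal to the earlier ones. Put $a_i = \sum_k a_{ik}$, and let $J$ be the span of the $b_{ik}$. Then $\omega(J,J) = 0$, and
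\begin{equation}\label{Onto}
J \to Q^r, \quad b \mapsto \big(\omega(b,a_i)\big)_i \quad \text{is surjective.}
\end{equation}
When an element of $A(R)$ appears as an exponent, we mean a lift to $\Z_p$ that vanishes on all $d_e$.

Put $L_1 = L$, $L_{t+1} = L_t^p[L_t,L]$, and $N_t = [L_t,L]$. The group $N_t/N_{t+1}$ is central in $L/N_{t+1}$. It is elementary abelian, and is generated by the $[y,\ell_i]$ with $y \in L_t$. For $\phi \colon R \to L$, define $\phi_i \in H^1(R)$ by $\phi(g) \equiv \prod_i \ell_i^{\phi_i(g)}$ modulo $L_2$. We construct, for each $t$, a homomorphism $\phi$ with
\begin{equation}\label{Approx}
\phi_i \in a_i + J \ \text{ for all } i, \qquad \phi(d_e) \equiv k_e \bmod N_t \ \text{ for all } e.
\end{equation}
Fix a basis of $R$. For $t=1$, set $\phi(x) = \prod_i \ell_i^{a_i(x)}$ on the basis.

Suppose that \eqref{Approx} holds for $t$, and consider the error
\[
\big(k_e^{-1}\phi(d_e)\big)_e \in \F_p^{\partial R} \otimes N_t/N_{t+1}.
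\]
Given $b \in J$ and $y \in L_t$, define $\phi'(x) = \phi(x)y^{b(x)}$ on the basis. Let $u_i$ satisfy \eqref{Heis} for the pair $(b,\phi_i)$ and vanish on the basis. Then
\[
\phi'(g) \equiv \phi(g)\, y^{b(g)} \prod_i [y,\ell_i]^{u_i(g)} \bmod N_{t+1} \qquad (g \in R),
\]
because the right-hand side is multiplicative modulo $N_{t+1}$ and agrees with $\phi'$ on the basis. So $\phi'$ still satisfies \eqref{Approx}, and the image of the error in $Q \otimes N_t/N_{t+1}$ has changed by $\sum_i \omega(b,a_i) \otimes [y,\ell_i]$. By \eqref{Onto}, finitely many such changes make this image zero. The error then comes from $H^1(R) \otimes N_t/N_{t+1}$, and we remove it by multiplying the images of the basis by suitable elements of $N_t$. This gives \eqref{Approx} for $t+1$ without changing $\phi$ modulo $L_t$. The homomorphisms so constructed converge to the required one.
\end{proof}

\begin{cor}\label{FreeCase}
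Let $D_1,\dots,D_m \cong \Z_p$ be subgroups of a free group $F$ of finite rank, and let $L$ be finitely generated. Let $f_j \colon D_j \to [L,L]$ be homomorphisms such that $f_i(x) = f_j(x')$ whenever $x \in D_i$ and $x' \in D_j$ are conjugate. Then the $f_j$ are realized on an open normal subgroup of $F$.
\end{cor}

\begin{proof}
For an open $R \lhd F$, the subgroups $R \cap gD_jg^{-1}$ carry well-defined homomorphisms $gxg^{-1} \mapsto f_j(x)$. We may replace $F$ by $R$, and the $D_j$ by representatives of the $R$-conjugacy classes of these subgroups, passing to a normal core at the end. By the theorems of Hall and Kurosh, one such replacement makes each $D_j = \langle d_j \rangle$ a free factor. The family is then malnormal.

For $i \neq j$ and $g,g' \in F$, the elements $gd_ig^{-1}$ and $g'd_jg'^{-1}$ freely generate a free factor of an open subgroup $O$. They are thus independent in $H_1(O)$, and this remains true for all nearby $g,g'$. Their nontrivial powers are then independent in the abelianization of any smaller open subgroup containing those powers. By compactness, a single open $R \lhd F$ works for all $i \neq j$ and all $g,g'$. The classes coming from the same $D_j$ are represented by part of a basis of $R$. After this second replacement, Proposition \ref{Newton} applies.
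\end{proof}

\subsection{The proof of Theorem \ref{Prescribe}}

We induct on the height, the case of height $0$ being vacuous. Write $C_i = \langle c_i \rangle$. Choose representatives for the orbits of rigid vertices of $T$. By Lemma \ref{Acyl}(c), we may assume that each elliptic $C_i$ fixes one of them. Let $F_0$ be the free group on letters $x_i,y_i$, one pair for each elliptic $C_i$.

At a representative $v$, the $C_i$ fixing $v$ and the nontrivial incident edge groups form a malnormal family in $G_v$. By induction, some $\phi_v \colon W_v \to F_0$ realizes the maps $c_i \mapsto [x_i,y_i]$ and the trivial maps on the edge groups.

For each hyperbolic $C_i$, use (T2) to choose an open $U_i \supseteq C_i$ with $c_i \notin \tilde U_i$. Let $\Omega_i$ consist of all conjugates of the $c_j$ with $j \neq i$, and all $gc_ig^{-1}$ with $g \notin U_i$. By malnormality, no element of the closed set $\Omega_i$ commutes with $c_i$. Choose an open $W \lhd G$ with $W \cap G_v \leq W_v$ for each representative $v$, contained in each $U_i$ and in each subgroup supplied by Lemma \ref{Centralizer} for $(c_i,\Omega_i)$.

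The hyperbolic $C_i$ embed in $G/\tilde W$. Suppose that $C_i$ and $C_j$ are hyperbolic, and that $gxg^{-1} \equiv x'$ modulo $\tilde W$ for some nontrivial $x \in C_j$ and $x' \in C_i$. Then $gc_jg^{-1}$ commutes with $x'$ modulo $\tilde W$, so $j = i$ and $g \in U_i$. Now $x$ and $x'$ are conjugate in the free group $U_i/\tilde U_i$, in which $C_i$ embeds. Hence $x = x'$.

Use the graph of groups of $W$ to define
\[
\rho \colon W \to F_0 \amalg W/\tilde W.
\]
On the rigid vertex groups, it is given by conjugates of the $\phi_v$. It is trivial on the abelian vertex groups, and it sends the stable letters to their images in $W/\tilde W$. This is consistent because all edge groups are killed.

If $C_i$ is elliptic and $c_i^n \in W$, then $\rho(gc_i^ng^{-1})$ is conjugate to $[x_i,y_i]^n$. If $C_i$ is hyperbolic, then $W \cap gC_ig^{-1}$ embeds in $W/\tilde W$. Together with the discussion of $G/\tilde W$ above, this shows that the maps
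\[
\rho(gxg^{-1}) \mapsto f_i(x) \qquad (x \in W \cap C_i),
\]
with $g$ running over representatives of $G/W$, satisfy the hypothesis of Corollary \ref{FreeCase}. Compose $\rho$ with a homomorphism realizing them, and restrict to an open normal subgroup of $G$. \qed

\section{Virtual retraction in towers}

Throughout this section, $G$ is a tower of height $n+1$ with tree $T$, and we assume Theorem \ref{Tower} for towers of height $n$. The theorem is trivial in height $0$.

\subsection{The vertex groups}

\begin{lem}\label{Several}
Let $V$ be a tower of height $n$, and let $K \leq V$ be finitely generated. Let $C_1,\dots,C_m \cong \Z_p$ be malnormal subgroups that meet $K$ trivially, no two of which are conjugate under $K$. Then $\langle K, C_1',\dots,C_m' \rangle = K \amalg C_1' \amalg \dots \amalg C_m'$ for all sufficiently small open subgroups $C_i' \leq C_i$.
\end{lem}

\begin{proof}
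By the Kurosh theorem, one choice of the $C_i'$ suffices. For large $t$, we have $K_t := \langle K, C_1^{p^t} \rangle = K \amalg C_1^{p^t}$, and by compactness no two $C_i$ are conjugate under $K_t$. Fix such a value $t_0$. By induction on $m$, it is enough to show that $K_t \cap C_j = 1$ for $j > 1$ and large $t$.

If this fails, let $d$ generate $K_{t_0} \cap C_j$. For every $t \geq t_0$, the image of $d$ in $K \amalg (C_1^{p^{t_0}}/C_1^{p^t})$ has a $p$-power power in $K$. Since $K$ is torsion-free and malnormal in this product, the image lies in $K$ or is conjugate into the finite factor. Passing to the limit, either $d \in K$, or $d$ is conjugate under $K_{t_0}$ into $C_1$. The first is excluded by hypothesis. The second would make $C_j$ and $C_1$ conjugate under $K_{t_0}$, by malnormality.
\end{proof}

Let $K \leq G$ be finitely generated. We keep track of a subgroup $D$ with $K \cap D = 1$, and of a homomorphism $f \colon D \to L$, of one of two types.
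\begin{enumerate}
\item[(I)] $D$ is trivial or is an edge stabilizer, $L = K$, and $f$ is trivial.
\item[(II)] $D \cong \Z_p$ is elliptic and malnormal, $L = K \amalg D$, and $f$ is the inclusion.
\end{enumerate}
Let $y$ be a vertex fixed by $D$, chosen to be abelian if $D$ is a nontrivial edge stabilizer. For $K \leq H \leq G$, call a homomorphism $H \to L$ \emph{good} if it is the identity on $K$ and agrees with $f$ on $H \cap D$. When $D = 1$, this just means a retraction, and $y$ is arbitrary.

\begin{lem}\label{Thicken}
Let $Z \ni y$ be a $K$-invariant subtree with $K \bs Z$ finite. For small $U \supseteq K$, let $Z'$ be the component of $UZ$ containing $Z$, and let $K'$ be its stabilizer in $U$. Then $K'$ is finitely generated, $K' \bs Z' = K \bs Z$, and $K'_x = U_x$ for all $x \in Z'$. Moreover, there is a good homomorphism $K' \to L$.
\end{lem}

\begin{proof}
For small $U$, the map $K \bs Z \to U \bs T$ is injective, and the first assertions follow. By (T3), the groups $K$ and $K'$ are the fundamental groups of graphs of groups with the same graph and the same stable letters.

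For each vertex $x$ of $Z$ we define $\phi_x \colon O_x \to L$, where $K_x \leq O_x$ and $O_x$ is open in $G_x$, so that $\phi_x$ is the identity on $K_x$. We do so on orbit representatives, including $y$, and extend by conjugation under $K$.

At an abelian vertex $a$, let $\phi_a$ be a retraction of an open subgroup of $G_a$ onto $K_a$. If $a = y$, choose it to kill $O_a \cap D$, which is possible since $K_a \cap D = 1$.

At a rigid vertex $v$, choose representatives $e_1,\dots,e_m$ for the $K_v$-orbits of edges $e$ of $Z$ at $v$ with $K_e = 1 \neq G_e$. Let $a_i$ be the other endpoint of $e_i$. Apply Lemma \ref{Several} in $G_v$ to the groups $G_{e_i}$, together with $D$ if $v = y$ and $D$ has type (II). We get a subgroup
\[
K_v \amalg C_1' \amalg \dots \amalg C_m' \amalg D' \leq G_v,
\]
where $C_i' \leq G_{e_i} \cap O_{a_i}$ is open in $G_{e_i}$, and $D'$ is open in $D$ or is absent. Map it to $L$ by the identity on $K_v$, by $\phi_{a_i}$ on $C_i'$, and by $f$ on $D'$. By Theorem \ref{Tower}(a) for $G_v$, this map extends to an open subgroup $O_v$.

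If $K_e \neq 1$, then $K_e$ is open in $G_e$, so $U_e = K_e$ for small $U$. For small $U$ we also have $U_x \leq O_x$ and $U_{e_i} \leq C_i'$, and $U \cap D \leq D'$ in type (II). The maps at the two ends of each edge $e$ of $Z$ then agree on $U_e$. Sending every stable letter to itself gives the required homomorphism.
\end{proof}

\subsection{Extending homomorphisms}

\begin{prop}\label{Cocompact}
Let $Z \ni y$ be a $K$-invariant subtree with $K \bs Z$ finite, and let $U_0 \supseteq K$ be open. Then there is a good homomorphism, defined on an open subgroup of $U_0$, that kills the stabilizer of every edge outside $U_0Z^{[4]}$.
\end{prop}

\begin{proof}
We apply Lemma \ref{Thicken} four times, with decreasing open subgroups of $U_0$, and with $D=1$ after the first time. From $(K,Z)$ we obtain $(K_1,Z_1)$. The vertex stabilizers of $K_1$ on $Z_1$ are open in those of $G$, so $K_1 \bs Z_1^{[1]}$ is finite. From $(K_1,Z_1^{[1]})$ we obtain $(K_2,Z_2)$, and likewise from $(K_2,Z_2^{[1]})$ we obtain $(K_3,Z_3)$. Let $Z_3^+$ be $Z_3$ together with all edges at its rigid vertices, and their endpoints. From $(K_3,Z_3^+)$ we obtain $(K_4,Z_4)$, using an open subgroup $U$. Then
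\[
Z^{[2]} \subseteq Z_4 \subseteq U_0Z^{[3]},
\]
and $UZ_4$ contains all edges at each of its rigid vertices. The composite $r \colon K_4 \to K_3 \to K_2 \to K_1 \to L$ is good.

Call a vertex \emph{outer} if it is not in $UZ_4$. Collapse the components of $UZ_4$ to get a tree $S$, and let $x_0$ be the image of $Z_4$, so that $U_{x_0} = K_4$. Every edge of $S$ joins an outer rigid vertex either to an outer abelian vertex or to a translate of $x_0$. By (T1) and Lemma \ref{Acyl}(a), outer vertices have trivial stabilizers in $K$.

Take $L \leq L^+$ as in Lemma \ref{Wreath}. Give $U_{ux_0}$ the homomorphism $x \mapsto r(u^{-1}xu)$, and give the outer abelian vertices the trivial homomorphism. Each edge stabilizer of $U$ on $S$ thereby receives a homomorphism to $L \leq [L^+,L^+]$, well defined up to conjugacy. Let $w$ run over representatives of the $U$-orbits of outer rigid vertices. The group $U_w$ is a tower, and its nontrivial incident edge groups form a malnormal family. By Theorem \ref{Prescribe}, their homomorphisms are realized by some $\phi_w \colon W_w \to L^+$.

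The union of the $U$-conjugates of the sets $U_w \setminus W_w$ is closed and disjoint from $K$. Choose an open $U'$ with $K \leq U' \leq U$ that avoids it. Every vertex group of $U'$ on $S$ now carries a homomorphism to $L^+$, given at $uw$ by $x \mapsto \phi_w(u^{-1}xu)$. The two homomorphisms induced on each edge group are conjugate. Conjugate the vertex homomorphisms along a maximal subtree of $U' \bs S$, starting at $x_0$, and send the stable letters to suitable conjugating elements. By (T3), we get $\phi \colon U' \to L^+$ that agrees with $r$ on $U' \cap K_4$ and kills the stabilizers of all outer abelian vertices.

Finally, restrict $\phi$ to the preimage of an open subgroup of $L^+$ that retracts onto $L$, and compose with this retraction. The result is good, since $U' \cap D \leq K_4$. It kills the required edge stabilizers, since both endpoints of an edge outside $U_0Z^{[4]}$ are outer.
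\end{proof}

\begin{prop}\label{General}
For every finitely generated $K \leq G$, and every $D$ of type {\rm (I)} or {\rm (II)}, there is a good homomorphism defined on an open subgroup of $G$.
\end{prop}

\begin{proof}
Take $U_0, S, Z_i, x_i$ as in Lemma \ref{Core}, with $y \in Z_1$. By Lemma \ref{Decomp}, we have $K = \coprod_i K_{x_i} \amalg F$, so each $K_{x_i}$ is finitely generated. Apply Proposition \ref{Cocompact} to $(K_{x_i},Z_i)$, using $D$ for $i=1$ and the trivial group otherwise. We get homomorphisms $\phi_i$ to $L$, defined on open subgroups containing $K_{x_i}$. Each $\phi_i$ is the identity on $K_{x_i}$ and kills the edge stabilizers of $S$, and $\phi_1$ agrees with $f$ on $D$ wherever it is defined.

For small $U \supseteq K$, the group $U_{x_i}$ lies in the domain of $\phi_i$. By Lemma \ref{Decomp}, some homomorphism $U \to L$ equals $\phi_i$ on each $U_{x_i}$ and is the identity on $F$. It is good because $U \cap D \leq U_{x_1}$.
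\end{proof}

\subsection{The proof of Theorem \ref{Tower}}

Part (a) is Proposition \ref{General} with $D=1$. If $C$ is elliptic, the same proposition with $D = C$ gives a homomorphism $\langle K, U \cap C \rangle \to K \amalg C$ that is the identity on $K$ and on $U \cap C$. This proves (b) for such $C$.

Suppose that $C$ is hyperbolic. We first show that some edge $e$ of its axis has $K_e = 1$. Take a retraction $r \colon U \to K$, let $c$ generate $U \cap C$, and put $k = r(c)$. Let $e$ be an edge of the axis, with abelian endpoint $a$. If $K_e$ and $K_{ce}$ are nontrivial, there is $1 \neq x \in K_e$ with $cxc^{-1} \in K$. Applying $r$ gives $cxc^{-1} = kxk^{-1}$. So $k^{-1}c$ centralizes $x$, and fixes $a$ by Lemma \ref{Acyl}(a). If all edges of the axis had nontrivial stabilizers in $K$, then $k^{-1}c$ would fix both $a$ and $ca$. This would force $c = k \in K$, which is false.

Fix such an edge $e$. By Proposition \ref{General} with $D = G_e$, we can choose $r \colon U \to K$ anew so that it kills $U_e$. Again let $c$ generate $U \cap C$, and put $k = r(c)$. Let $S$ be obtained from $T$ by collapsing the components of $T \setminus Ue$. No such component contains the axis of $c$, so $c$ is hyperbolic on $S$.

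If $k \neq 1$, then $k \notin C$, so $k$ does not commute with $c$. Take $W \lhd U$ as in Lemma \ref{Centralizer} for $\Omega = \{k\} \setminus \{1\}$. Let $N$ be the normal closure of $W_e$ in $U$, and put $\bar U = U/N$. Since $r$ kills $N$, the group $K$ is a retract of $\bar U$. A nontrivial power of $\bar c$ lying in $K$ would equal the corresponding power of $k$, contrary to the choice of $W$. Thus $K \cap \langle \bar c \rangle = 1$.

The edge stabilizers of $\bar U$ on $N \bs S$ are finite, conjugate to one another, and killed by $r$. Their nontrivial elements therefore form a closed set disjoint from $K$. Hence some open $E \supseteq K$ in $\bar U$ has trivial edge stabilizers. By Lemma \ref{PingPong}, applied to a power of $\bar c$ lying in $E$, the natural map $K \amalg \langle c^{p^t} \rangle \to \bar U$ is injective for some $t$. It factors through $\langle K, c^{p^t} \rangle \leq G$, which proves (b). \qed

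\subsection{Consequences of Theorem \ref{Tower}}

Free groups of finite rank are towers of height $1$. We also recall that amalgams over procyclic subgroups are proper \cite[Theorem 3.2]{R71}.

\begin{proof}[Proof of Theorem \ref{Limit}]
It suffices to show that $G_n = G_{n-1} \amalg_C A$ is a tower whenever $G_{n-1}$ is. We may assume that $1 \neq C \neq A$, so that $A$ has rank at least $2$. By \cite[Theorem 5.1]{KZ}, the normalizer of a nontrivial procyclic subgroup of $G_{n-1}$ equals its centralizer and is abelian. If $1 \neq x \in C \cap gCg^{-1}$, then the centralizer of $x$ equals both $C$ and $gCg^{-1}$, as these are self-centralizing. So $g$ normalizes $C$, and $g \in C$. Thus $C$ is malnormal, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Pinched}]
The centralizer $C$ of $u$ in $F_1$ is procyclic and malnormal, and $\langle v \rangle$ is malnormal in $F_2$. Hence
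\[
F_1 \amalg_C (C \times \Z_p) \amalg_{u=v} F_2
\]
is a tower. Killing the extra factor $\Z_p$ shows that $F_1 \amalg_{u=v} F_2$ embeds in it.

By the classification in \cite{Lab}, the relation of a Demushkin group of rank greater than $2$ can be written as $u = v$, where $u \neq 1$ and $v$ involve disjoint sets of generators, and
\[
v = x_1^{\delta}[x_1,x_2] \cdots [x_{2j-1},x_{2j}], \qquad \delta \in p^2\Z_p, \quad j \geq 1.
\]
A $p$-th root of $v$ would lie in $\Phi(F_2)$, so $v$ would vanish under every homomorphism to the Heisenberg group over $\F_p$. This fails when $x_1,x_2$ map to generators and the other $x_i$ map to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KS}]
Let $K$ be the given subgroup. The kernel $N$ of a retraction $U \to K$ is infinite, which settles the case of abelian $G$. Otherwise, take an open $V \lhd G$ inside $U$. The conjugates of $N \cap V$ are finitely many nontrivial normal subgroups of $V$, and it suffices to show that their intersection is nontrivial.

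If two nontrivial normal subgroups of $V$ met trivially, they would commute, and so be finitely generated and abelian by \cite[Theorem 5.1]{KZ}. By \cite{KZ}, a nonabelian group in $\mathcal L$ is not virtually abelian and has no nontrivial finitely generated normal subgroup of infinite index. This is a contradiction.
\end{proof}

\end{document}
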